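# Sharp Qubit and Measurement Trade-offs for Variational Quantum Circuit Based Functional Regression

Claude

*Autonomous unpublished manuscript*

## Abstract

A TTN-VQC feeds a tensor-train network (TTN) into a variational quantum circuit (VQC). Qi, Yang, Chen and Hsieh bound its approximation error with $U$ qubits and $M$ measurement shots by $\mathcal O(1/\sqrt U+1/\sqrt M)$. We determine the optimal error. For Barron functions of $Q$ variables, the optimal single-shot error is $\Theta(\min\{1/\sqrt U,\sqrt Q/U\})$, with absolute constants. Thus the measurement term can be removed, and the rate in $U$ improves quadratically once the qubits outnumber the input coordinates. For targets of smoothness $s\ge1$ and $U\ge Q$, the optimal error is $\sqrt Q/(U\sqrt M)+Q^{s-1/2}/U^s$, up to logarithmic factors. Circuits of polynomial size attain these rates. The lower bounds hold for all weights, circuit depths and linear readouts.

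## 1 INTRODUCTION

A hybrid quantum neural network compresses a classical input, writes the result into qubit rotation angles, applies a trainable circuit, and measures. Every prediction consumes qubits and shots, so it matters how much accuracy the two resources can buy.

Qi et al. [1] study this question for functional regression with the TTN-VQC. They split the expected loss into approximation, estimation and training errors, and bound the first by

$$\frac{\Theta(1)}{\sqrt U}+\mathcal O\Big(\frac1{\sqrt M}\Big).\tag{1}$$

The first term is the Monte Carlo rate of a sigmoid network [2], and the second is the fluctuation of an average. To reach error $\varepsilon$, Eq. (1) asks for $UM$ of order $\varepsilon^{-4}$ encoding rotations per prediction.

In this work, we show that neither term is intrinsic. The encoded qubits can record the input in a low-noise code, and the circuit can evaluate the target on that code before measurement. We also prove that no circuit does substantially better.

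### 1.1 Main Results

Throughout, $n=\min\{Q,U\}$ and $L=U/n$.

- **Representation power with one shot.** The optimal root mean square error on Barron's class is $\Theta(\sqrt n/U)$. The optimal number of encoding rotations per prediction is $\Theta(\min\{\varepsilon^{-2},\sqrt Q/\varepsilon\})$.
- **Representation power with many shots.** For smoothness $s$, the optimal error is $\sqrt n/(U\sqrt M)+L^{-s}/\sqrt n$, up to powers of $\ln(eUM)$. The constants depend only on $s$. When $Q\ge16U$, the error is $\Theta(1/\sqrt U)$ for every $M$.
- **Generalization power.** A model with this accuracy can be obtained from $N$ samples at an additional error $\mathcal O(\sqrt{\ln(2Q)/N})$, plus the training error.

### 1.2 Related Work

Table 1 lists the closest results. Gonon and Jacquier [3] treat the larger class of functions with integrable Fourier transform. They obtain the rate in Eq. (1) with $U$ data-dependent blocks on only $\mathcal O(\log U)$ qubits, and [4] extends this to noisy hardware. Goto et al. [5] obtain $\mathcal O(Q^{3/2}/U)$ for Lipschitz functions, from the exact expectation values of about $(2+U/Q)^Q$ observables. Yu et al. [6] give smoothness-dependent rates for data re-uploading circuits, also in terms of expectation values.

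| Work | Targets | Error | Shot noise counted | Matching lower bound |
|---|---|---|---|---|
| Qi et al. [1] | smooth | $U^{-1/2}+M^{-1/2}$ | yes | no |
| Gonon and Jacquier [3] | Fourier-integrable | $U^{-1/2}+M^{-1/2}$ | yes | no |
| Goto et al. [5] | Lipschitz | $Q^{3/2}/U$ | no | no |
| This work, $M=1$ | Barron | $\sqrt n/U$ | yes | up to constants |
| This work, any $M$ | Barron of order $s$ | $\sqrt n/(U\sqrt M)+L^{-s}/\sqrt n$, up to logarithms | yes | up to logarithms |

Table 1: *Approximation bounds for quantum regression models. In the second row, $U$ counts encoding blocks.*

Later relatives of the TTN-VQC either predict classically [7] or keep the $1/\sqrt M$ term [8]. Sampling noise has been studied as a limit on capacity [9] and through the quantum Cramér–Rao bound [10]. It can also be reduced by amplitude estimation [11]. We know of no earlier matching bounds in $Q$, $U$ and $M$ jointly.

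Our upper bounds use random sampling of Fourier modes [2], subtractive dither [12] and reversible computation [13]. Our lower bounds use the van Trees method [14], the quantum Cramér–Rao argument [15], the Frobenius-norm self-concordance of logarithmic barriers [16], and entropy bounds on selection bias [17].

## 2 RESULTS

### 2.1 Preliminaries

The letters $c,C$ denote positive absolute constants, and $c_s,C_s$ depend only on $s$. We write $|\cdot|$ for the Euclidean norm and $|\cdot|_1$ for the $\ell_1$ norm.

#### 2.1.1 Variational Quantum Circuit

As in [1], a vector $y\in(0,1)^U$ is encoded as

$$\psi=\bigotimes_{i=1}^U\begin{bmatrix}\cos(\pi y_i/2)\\ \sin(\pi y_i/2)\end{bmatrix}.$$

A circuit $V$ of CNOT gates and single-qubit rotations acts on these $U$ qubits, and each qubit is measured in the Pauli-$Z$ basis. The average of $M$ shots is $\bar z\in[-1,1]^U$. All work qubits are counted in $U$.

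#### 2.1.2 Tensor-Train Network

The TTN maps $x\in[-1,1]^Q$ to

$$y_i=\sigma(a_i(x)),\qquad a_i(x)=w_i\cdot x+b_i,\qquad \sigma(a)=1/(1+e^{-a}).$$

The matrix $W$ with rows $w_i$ is stored in tensor-train format. Every matrix has such a representation, and we leave the ranks free, as does Theorem 1 of [1].

This is the standard layer of [18], namely Eq. (8) of [1] with a bias and a sigmoid. Eq. (10) of [1] applies the sigmoid core by core, which depends on a non-unique factorization of the input. With a constant input coordinate, it agrees with our layer at tensor order one. We do not analyze that variant at higher orders.

### 2.2 Theoretical Results

#### 2.2.1 The Architecture and Its Error

The prediction is $F(x)=\beta\cdot\bar z$ for a readout vector $\beta$. We treat scalar outputs, since several outputs can be assigned to disjoint groups of qubits. Put $O=V^\dagger(\sum_i\beta_iZ_i)V$ and $g(x)=\langle\psi(x)|O|\psi(x)\rangle$. For a target $f$ and an input distribution $\mathcal D$, the root mean square error $R$ is given by

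$$R^2=\mathbb E\,(F(x)-f(x))^2=\mathbb E_{\mathcal D}\Big[(g-f)^2+\frac{\mathrm{Var}_{\psi(x)}(O)}M\Big].$$

It dominates the mean absolute error used in [1].

Reference [1] does not specify its class of smooth targets. We use the classes to which its $U^{-1/2}$ rate classically belongs. For $s\ge1$, let $\mathcal B^s$ consist of the functions

$$f(x)=\int\cos(\omega\cdot x+\varphi)\,d\nu(\omega,\varphi),\qquad \nu\ge0,\qquad\int(1+|\omega|_1)^s\,d\nu\le1 .$$

The case $s=1$ is Barron's class on the cube [2]. The optimal approximation error is

$$\mathcal E_s(Q,U,M)=\sup_{f\in\mathcal B^s}\ \sup_{\mathcal D}\ \inf_{W,b,V,\beta}R,$$

where $\mathcal D$ ranges over all distributions on $[-1,1]^Q$.

#### 2.2.2 Upper Bounds on the Approximation Error

A *random TTN-VQC* has parameters that are drawn once and then held fixed over all inputs and shots.

**Theorem 1.** *Let $\ell=\ln(eU)$. There are random TTN-VQCs on $U$ qubits such that, for every $x\in[-1,1]^Q$ and every $M\ge1$:*

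*(a) for $f\in\mathcal B^1$,*
$$\big(\mathbb E(F(x)-f(x))^2\big)^{1/2}\le C\frac{\sqrt n}U;$$

*(b) for $f\in\mathcal B^s$,*
$$\big(\mathbb E(F(x)-f(x))^2\big)^{1/2}\le C_s\bigg[\frac{\sqrt{n\ell}}{U\sqrt M}+\frac1{\sqrt n}\Big(\frac{\ell^2}L\Big)^s\bigg].$$

*For fixed $s$, the gate count and the weights are polynomial in $U$, and $\beta$ does not depend on $f$. For each $\mathcal D$, some fixed choice of parameters satisfies the same bound on $R$.*

The theorem also covers dimensionality reduction. Suppose that $f(x)=f'(Ax)$, where $A$ maps the support of $\mathcal D$ into $[-1,1]^d$ and $f'\in\mathcal B^s$. Absorbing $A$ into $W$ gives the same bounds with $d$ in place of $Q$.

#### 2.2.3 Lower Bounds on the Approximation Error

The first lower bound limits the information that $M$ copies of the encoded state carry about the target.

**Theorem 2.** *For all $Q,U,M\ge1$ and $s\ge1$:*

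*(a)* $\ \mathcal E_1\ge c\sqrt n/(U\sqrt M)$;

*(b)* $\ \mathcal E_s\ge c_s\max\{1,\sqrt n/\ln(eL)\}/(U\sqrt M)$;

*(c)* $\ \mathcal E_s\ge c_s/\sqrt U$ *if $Q\ge16U$.*

The second shows that additional shots barely reduce the smoothness term.

**Theorem 3.** *For all $Q,U,M\ge1$ and $s\ge1$,*
$$\mathcal E_s\ge\frac{c_s}{\sqrt n}\big(L\ln(eUM)\big)^{-s}.$$

#### 2.2.4 Putting It All Together

Theorems 1–3 give

$$\boxed{\ \mathcal E_1(Q,U,1)=\Theta\Big(\min\Big\{\frac1{\sqrt U},\frac{\sqrt Q}U\Big\}\Big),\qquad \mathcal E_s(Q,U,M)=\widetilde\Theta\Big(\frac{\sqrt n}{U\sqrt M}+\frac{n^{s-1/2}}{U^s}\Big),\ }\tag{2}$$

where $\widetilde\Theta$ hides powers of $\ln(eUM)$ and constants depending only on $s$.

Theorem 2(a) implies $\mathcal E_1\ge c\min\{(UM)^{-1/2},\sqrt Q/(UM)\}$. Hence the least value of $UM$ that achieves error $\varepsilon\le1$ on $\mathcal B^1$ is $\Theta(\min\{\varepsilon^{-2},\sqrt Q/\varepsilon\})$, and one shot attains it.

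Our constructions use large weights, for which the norm-based estimation bound of [1] is uninformative. Fitting within $\mathcal B^s$ first avoids this difficulty.

**Theorem 4.** *Let $f\in\mathcal B^s$, and draw $N$ independent inputs from $\mathcal D$, labelled by $f$. Let $\hat f\in\mathcal B^s$ have empirical mean absolute error at most $\epsilon_{\rm tr}$. Let $F$ be a random TTN-VQC given by Theorem 1 for $\hat f$, and let $\epsilon_{\rm app}$ be the corresponding bound. Then*
$$\mathbb E|F(x)-f(x)|\le\epsilon_{\rm app}+C\sqrt{\ln(2Q)/N}+\epsilon_{\rm tr}.$$

## 3 DISCUSSION

Eq. (2) separates two regimes. When the TTN strongly compresses the input, the worst-case error is of order $1/\sqrt U$, and repeated measurement does not improve it. Once the qubits outnumber the relevant input coordinates, the single-shot error falls as $1/U$. For smoother targets, further shots reduce this error by a factor $\sqrt M$ until the smoothness term takes over.

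The circuits that attain these rates perform reversible classical arithmetic. Our lower bounds therefore show that coherent processing offers at most a logarithmic gain in worst-case accuracy for this architecture.

The results have several limits. The circuits are noiseless and have polynomial depth. The lower bounds concern root mean square error and do not cover data re-uploading. Logarithmic gaps remain when $M$ is large or $s>1$. Finally, Theorem 4 takes the training error as given, and we make no claim about gradient descent.

## 4 METHOD

We use three standard facts.

- **Efron–Stein inequality [19].** For a function $G$ of independent variables, $\mathrm{Var}\,G\le\frac12\sum_j\mathbb E(G-G^{(j)})^2$, where $G^{(j)}$ resamples variable $j$.
- **Cube slicing [20].** If $X$ is uniform on a cube of side one and $|w|=1$, then $w\cdot X$ has density at most $\sqrt2$.
- **Gate synthesis [21].** Up to a phase, any unitary on $k$ qubits is a product of $2^{\mathcal O(k)}$ CNOT gates and rotations.

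### 4.1 Proof for Theorem 1

In part (a), take $s=1$. For $U$ below a constant depending on $s$, the choice $F=0$ suffices, so assume that $U$ is larger.

Our circuits will only permute basis states, after initializing some work qubits. We may therefore regard encoded qubit $i$ as an independent bit that equals one with probability $p(a_i(x))$, where $p(a)=\sin^2(\pi\sigma(a)/2)$. We have $p(-a)=1-p(a)$. If $|\mathrm{Im}\,a|\le1$, then $|1+e^a|\ge1$, so

$$|p(a)|\le Ce^{\mathrm{Re}\,a}\qquad(\mathrm{Re}\,a\le0,\ |\mathrm{Im}\,a|\le1).\tag{3}$$

We first allow exact threshold bits, and remove this idealization in Step 5.

For $t\in[-T,T]$ and $\theta$ uniform on $[0,1)$, define the dithered quantizer
$$\hat t=\lfloor t+\theta\rfloor-\theta+\tfrac12 .$$
It is an affine function of at most $2T+2$ bits $\mathbf 1\{t+\theta\ge k\}$. The error $\hat t-t$ is uniform on an interval of length one centred at zero. Its characteristic function is $\chi_0(\zeta)=\sin(\zeta/2)/(\zeta/2)\ge1-\zeta^2/24$.

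For a cutoff $\Omega\ge1$, let $\nu_{\rm hi}$ be the restriction of $\nu$ to $\{1+|\omega|_1\ge\Omega\}$, and let $\nu_{\rm lo}=\nu-\nu_{\rm hi}$. Write $f=f_{\rm hi}+f_{\rm lo}$ accordingly.

**Step 1: high frequencies.** The measure $\nu_{\rm hi}$ has mass at most $\Omega^{-s}$, and $\int(1+|\omega|_1)\,d\nu_{\rm hi}\le\Omega^{1-s}$. Draw a Poisson process of intensity $\Gamma\nu_{\rm hi}$, with $\Gamma=U\Omega^{s-1}/32$. For each point $(\omega,\varphi)$, quantize $t=\omega\cdot x$ with a fresh dither, reserving $2(1+|\omega|_1)$ bits. Set

$$F_{\rm hi}=\frac1{\Gamma\chi_0(1)}\sum\cos(\hat t+\varphi).$$

The mean and variance formulas for Poisson sums give $\mathbb EF_{\rm hi}=f_{\rm hi}(x)$ and $\mathrm{Var}\,F_{\rm hi}\le\Omega^{-s}/(\Gamma\chi_0(1)^2)$.

The expected number of reserved bits is at most $U/16$. Condition on this number being at most $U/4$, which has probability at least $3/4$. Then

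$$\mathbb E(F_{\rm hi}-f_{\rm hi}(x))^2\le C\,\Omega^{1-2s}/U.\tag{4}$$

On this event there are at most $U/8$ terms, and their amplitudes sum to at most $5$.

With $\Omega=1$ we have $f_{\rm lo}=0$, and Eq. (4) gives error $C/\sqrt U$. This is enough for (a) when $L<32$, and for (b) when $L\le C_s\ell^2$. In Steps 2–4 we assume that $L$ exceeds these thresholds, so $n=Q$.

**Step 2: allocating bits to coordinates.** Define

$$\gamma_j=\int|\omega_j|\,d\nu_{\rm lo},\qquad m_j=\frac U{32}\Big(\gamma_j+\frac1Q\Big).$$

Then $\sum_j\gamma_j\le1$, $\sum_jm_j\le U/16$ and $m_j\ge L/32$.

Below we construct independent estimates $\hat x_j$ of $x_j$ with variances at most $v/m_j^2$. We also choose a function $X(\omega)$ with $|X|\ge\frac12$ on the low frequencies. Define

$$\tilde f(x)=\mathrm{Re}\int\frac{e^{i(\omega\cdot x+\varphi)}}{X(\omega)}\,d\nu_{\rm lo}.$$

Since $|\partial_j\tilde f|\le2\gamma_j$ everywhere, the Efron–Stein inequality gives

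$$\mathrm{Var}\,\tilde f(\hat x)\le\sum_j\frac{4v\gamma_j^2}{m_j^2}\le Cv\frac Q{U^2}.\tag{5}$$

**Step 3: low frequencies in part (a).** Take $\Omega=L/32$. Quantize $m_jx_j$ with independent dithers, and divide by $m_j$ to obtain $\hat x_j$. This uses at most $U/8+2Q\le U/4$ bits, and $v=1/12$.

Put $X(\omega)=\prod_j\chi_0(\omega_j/m_j)$. On the low frequencies, $\sum_j|\omega_j|/m_j\le1$, so $X\ge\frac12$. By construction, $\mathbb E\tilde f(\hat x)=f_{\rm lo}(x)$. Eqs. (4) and (5) now bound the total mean square error by $CQ/U^2$.

**Step 4: low frequencies in part (b).** Here we use soft thresholds, whose noise is fresh in each shot. Let $\lambda=s\ell$. For real $t$, take independent bits $B_k$, $k\in\mathbb Z$, with $\Pr(B_k=1)=p((t-k)/\lambda)$. Set

$$S(t)=\sum_{k\ge1}B_k-\sum_{k\le0}(1-B_k).$$

By Eq. (3), $\mathrm{Var}\,S(t)\le C\lambda$. Shifting the index $k$ shows that the law of $S(t)-t$ has period one in $t$. Its characteristic function is

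$$\chi(\zeta,t)=e^{-i\zeta t}\prod_{k\ge1}\Big[1+p\big(\tfrac{t-k}\lambda\big)(e^{i\zeta}-1)\Big]\prod_{k\le0}\Big[1+p\big(\tfrac{k-t}\lambda\big)(e^{-i\zeta}-1)\Big].$$

This is holomorphic and periodic in $t$ on a neighbourhood of the strip $|\mathrm{Im}\,t|\le\lambda$. For $0\le\mathrm{Re}\,t\le1$ and real $|\zeta|\le1/\lambda$, Eq. (3) gives
$$|\chi-1|\le e^{C\lambda|\zeta|}-1\le C_1\lambda|\zeta|,$$
where we take $C_1\ge1$. Shifting the contour, the $k$th Fourier coefficient of $\chi-1$ in $t$ is at most $C_1\lambda|\zeta|e^{-2\pi|k|\lambda}$ in modulus. Let $\bar\chi(\zeta)$ be the average of $\chi$ over a real period. For real $t$,

$$|\bar\chi(\zeta)-1|\le C_1\lambda|\zeta|,\qquad|\chi(\zeta,t)-\bar\chi(\zeta)|\le C\lambda|\zeta|e^{-2\pi\lambda}\le C|\zeta|U^{-s}.\tag{6}$$

Now take
$$\hat x_j=\frac{S(m_jx_j)}{m_j},\qquad\Omega=\frac L{64C_1\lambda},\qquad X(\omega)=\prod_j\bar\chi(\omega_j/m_j).$$
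On the low frequencies, $\sum_j|\omega_j|/m_j\le1/(2C_1\lambda)$. Both $\chi$ and $\bar\chi$ have modulus at most one for real arguments. Telescoping the products and using Eq. (6) therefore gives

$$|X-1|\le\tfrac12,\qquad|\mathbb E\tilde f(\hat x)-f_{\rm lo}(x)|\le CU^{-s}.$$

By Eq. (5), the average of $M$ shots has variance at most $C\lambda Q/(U^2M)$. Eq. (4) contributes $C\lambda^{2s-1}L^{-2s}/Q$ to the mean square error. These terms are within bound (b), because $U^{-s}\le L^{-s}/\sqrt Q$.

For coordinate $j$, keep only the bits with $|k|\le m_j+4\lambda^2$, and fix the others at their more likely values. This uses at most $U/8+9Q\lambda^2\le U/4$ bits. By Eq. (3), it changes a given shot with probability at most $CQ\lambda e^{-4\lambda}\le CU^{-2s}$.

**Step 5: realization as a circuit.** We make three further changes. Like the truncation in Step 4, each has mean square effect at most $CU^{-2s}$ on one shot. By Jensen's inequality, the same holds for the average of $M$ shots.

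*Finitely many cosines.* The function $\tilde f$ is a mixture of cosines of total mass at most $2$. Replace it by an average of $\lceil U^{2s}\rceil$ independently sampled terms. The mean square change at any point is at most $4U^{-2s}$. The output now has the form

$$\sum_{k=1}^J\alpha_k\cos(\Theta_k(B)),\qquad J\le3U^{2s},\qquad\sum_k|\alpha_k|\le7,$$

where each $\Theta_k$ is affine in the at most $U/2$ data bits $B$.

*Finite slopes.* Realize each exact threshold by a qubit with pre-activation $\kappa(t+\theta-k)$, where $\kappa=U^{2s+1}$. By Eq. (3), averaged over $\theta$, a given quantizer has an incorrect bit with probability at most $C/\kappa$. There are at most $U$ quantizers, and the output is bounded by $7$.

*Finite precision.* Use a phase register that stores multiples of $2\pi/2^m$ modulo $2\pi$, where $m=\lceil\log_2(14\pi U^{s+1})\rceil$. Use an accumulator that stores multiples of $U^{-s}/\lceil3U^{2s}\rceil$ in $[-8,8]$, in two's complement. For each $k$:

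1. Add the rounded coefficients of $\Theta_k$ to the phase register, each controlled by its data bit.
2. Add the rounded value of $\alpha_k\cos(\cdot)$, including the constant phase, to the accumulator.
3. Undo the first operation.

Phase rounding and value rounding each cost at most $U^{-s}/2$ in total. Every operation permutes the basis states of $\mathcal O(s\log U)$ qubits, so gate synthesis implements it with $U^{\mathcal O(s)}$ gates.

A qubit with $w_i=0$ and $b_i=0$ starts in $|+\rangle$, and one rotation takes it to $|0\rangle$. This supplies the $\mathcal O(s\log U)\le U/2$ work qubits. The value of the accumulator is affine in its $Z$ outcomes, and one idle qubit supplies the constant term. Thus a fixed vector $\beta$ reads out the result.

Finally, integrating the pointwise bound over $\mathcal D$ shows that some realization satisfies the bound on $R$. ∎

**Remark.** If $Q$ divides $U$, we may instead set every $m_j=U/(32Q)$ and discard $f_{\rm hi}$. Then $W=I_Q\otimes w$ is independent of $f$ and has all tensor-train ranks equal to one. Eq. (5) becomes $Cv/L^2$, and the discarded part is at most $\Omega^{-s}$. So for fixed $Q$, the rates of Theorem 1 hold with a rank-one TTN.

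### 4.2 Proof for Theorem 2

Fix $d\le Q$. Let $x$ be uniform on $[-1,1]^d$, with the remaining coordinates set to zero. For a positive integer $m$, put

$$\omega=\pi m,\qquad f=\alpha\sum_{j=1}^d\cos(\omega x_j),\qquad\alpha=\frac1{d(1+\omega)^s}.$$

Then $f\in\mathcal B^s$ and $\nabla f=-\alpha\omega\xi$, where $\xi_j=\sin(\omega x_j)$.

Fix any TTN-VQC, and omit the qubits with $w_i=0$ from the following list. For a parameter $\tau>0$, define

$$r_i=\frac{\sqrt M\,w_i}{\sqrt{1+a_i(x)^2}},\qquad r_{U+j}=\frac{e_j}{1-x_j^2},\qquad H=\tau^2I+\sum_kr_kr_k^\top .$$

The matrix $H$ dominates the Fisher information of the encoding and includes a barrier at the faces of the cube.

**Lemma 1.** *If $\omega\le2\pi\tau$ and $\tau^2\,\mathbb E\,\xi^\top H^{-1}\xi\ge d/4$, then $R\ge c_s\,\omega^{1-s}/(\tau\sqrt d)$.*

*Proof.* Let $u=H^{-1}\nabla f$ and $\mathcal I=\mathbb E\,u\cdot\nabla f=\mathbb E\,u^\top Hu$. By hypothesis, $\mathcal I\ge\alpha^2\omega^2d/(4\tau^2)$.

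Write $H=\Delta^{-2}+H_0$, with $\Delta=\mathrm{diag}(1-x_j^2)$. Then $H^{-1}=\Delta(I+\Delta H_0\Delta)^{-1}\Delta$. Hence $u$ is smooth on the closed cube, and $u_j=0$ on the faces $x_j=\pm1$.

Let $Du$ be the Jacobian of $u$. The field $u\,\mathrm{div}\,u-(Du)u$ has zero normal component on every face. Its divergence is $(\mathrm{div}\,u)^2-\mathrm{tr}((Du)^2)$. Therefore
$$\mathbb E(\mathrm{div}\,u)^2=\mathbb E\,\mathrm{tr}((Du)^2).$$

Direct differentiation gives $Dr_k=\kappa_kr_kr_k^\top$ with $|\kappa_k|\le2$. Differentiating $Hu=\nabla f$ then gives $Du=H^{-1}S$, where

$$S=\nabla^2f-2\sum_k\kappa_k(r_k\cdot u)\,r_kr_k^\top .$$

The matrix with columns $H^{-1/2}r_k$ has operator norm at most one. Since $S$ is symmetric,

$$\mathrm{tr}((Du)^2)=\|H^{-1/2}SH^{-1/2}\|_F^2\le\Big(\frac{\|\nabla^2f\|_F}{\tau^2}+4\sqrt{u^\top Hu}\Big)^2 .$$

Using $\mathbb E\|\nabla^2f\|_F^2=\alpha^2\omega^4d/2$ and $\omega\le2\pi\tau$, we obtain

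$$\mathbb E(\mathrm{div}\,u)^2\le\frac{\alpha^2\omega^4d}{\tau^4}+32\,\mathcal I\le190\,\mathcal I.\tag{7}$$

Next, $F$ is the outcome of measuring a Hermitian operator $\hat O$ on $\Psi=\psi^{\otimes M}$. Its mean is $g(x)$; call its variance $v(x)$. The derivative $\partial_u\Psi$ is orthogonal to $\Psi$. Since $\pi\sigma'(a)\le\pi/(4+a^2)\le(1+a^2)^{-1/2}$,

$$\|\partial_u\Psi\|^2=M\sum_i\frac{\pi^2}4\sigma'(a_i)^2(w_i\cdot u)^2\le\frac14u^\top Hu.$$

Thus
$$|u\cdot\nabla g|=2\,|\mathrm{Re}\langle\partial_u\Psi|(\hat O-g)\Psi\rangle|\le\sqrt{v\,u^\top Hu}.$$
Integration by parts, the Cauchy–Schwarz inequality and Eq. (7) now give

$$\mathcal I=-\mathbb E(f-g)\,\mathrm{div}\,u+\mathbb E\,u\cdot\nabla g\le R\sqrt{191\,\mathcal I}.$$

Hence $R^2\ge\mathcal I/191$, which proves the lemma. ∎

To verify the hypothesis, we must show that the directions in which $H$ is large cannot follow $\xi$. Partition the cube into $m^d$ boxes of side $h=2/m$. Given the box, the $\xi_j$ are independent and centred, with variance $\frac12$ and $|\xi_j|\le1$.

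**Lemma 2.** *Let $q_k(x)\in(0,1]$ satisfy $|r_k|^2(1-q_k)\le\tau^2q_k$. Given $x$, form a set $A$ by including each index $k$ independently with probability $q_k(x)$. Let $P_A$ be the orthogonal projector onto $\mathrm{span}\{r_k:k\in A\}$. Then*

$$\tau^2\,\mathbb E\,\xi^\top H^{-1}\xi\ge\frac d2-\mathbb E|P_A\xi|^2,\qquad\mathbb E|P_A\xi|^2\le4\,\mathrm{Ent}(A\mid\mathrm{box})+2\,\mathbb E|A|,$$

*where $\mathrm{Ent}$ is Shannon entropy in nats.*

*Proof.* Put $u=H^{-1}\xi$, so that $\xi=\tau^2u+\sum_k(r_k\cdot u)r_k$. The vector $\eta=\sum_{k\in A}(r_k\cdot u)r_k/q_k$ lies in the range of $P_A$. Given $x$,

$$\mathbb E|\xi-\eta|^2=\tau^4|u|^2+\sum_k(r_k\cdot u)^2|r_k|^2\frac{1-q_k}{q_k}\le\tau^2\xi^\top H^{-1}\xi .$$

Since $|\xi-\eta|^2\ge|\xi|^2-|P_A\xi|^2$, the first inequality follows.

The direction of each $r_k$ is constant, so $P_A$ depends only on $A$. Let $P$ be a fixed projector and $z$ a standard Gaussian vector. Given the box, Hoeffding's lemma yields

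$$\mathbb Ee^{|P\xi|^2/4}=\mathbb Ee^{z\cdot P\xi/\sqrt2}\le\mathbb Ee^{|Pz|^2/4}=2^{\mathrm{rank}(P)/2}.$$

Let $\mu(\cdot\mid\mathrm{box})$ be the conditional law of $A$, and put
$$Y=\tfrac14|P_A\xi|^2-\tfrac12|A|+\ln\mu(A\mid\mathrm{box}).$$
Bounding $e^Y$ by its sum over all possible sets gives $\mathbb Ee^Y\le1$. Hence $\mathbb EY\le0$, which is the second inequality. ∎

It remains to choose the $q_k$ so that $\mathbb E|P_A\xi|^2\le d/4$. Let $t_i=|a_i(x)|/|w_i|$ and $t_{U+j}=1-|x_j|$. Each $t_k$ is a 1-Lipschitz function of a unit linear form in $x$, and $|r_k|\le\sqrt M/t_k$. By cube slicing, $\Pr(t_k\le t)\le2t$.

For $\delta>0$, the choice

$$q_k=\min\{1,\delta^2/t_k^2\},\qquad\tau=\sqrt M/\delta\tag{8}$$

is admissible in Lemma 2, and $\mathbb Eq_k\le\int_0^12\delta z^{-1/2}dz=4\delta$. When $d\le U$, there are at most $2U$ indices. We write $h_2$ for binary entropy, so that $h_2(q)\le q\ln(e/q)\le3q^{2/3}$.

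**Part (a).** Take $d=n$, $m=\lceil10^4L\rceil$ and $\delta=h$ in Eq. (8). Then $\omega\le2\pi\tau$.

Let $\rho_k$ be the value of $t_k$ at the centre of the box. Within the box, $|t_k-\rho_k|$ is bounded by the modulus of a centred variable of variance $h^2/12$. Chebyshev's inequality gives

$$\bar q_k:=\mathbb E[q_k\mid\mathrm{box}]\le\frac{h^2}{3\rho_k^2}+\frac{4h^2}{\rho_k^2}\le\frac{5h^2}{\rho_k^2}.$$

It also gives, for $t\ge h$,
$$\Pr(\rho_k\le t)\le\tfrac{12}{11}\Pr(t_k\le t+h)\le5t.$$
Consequently,
$$\mathbb E\,\bar q_k^{2/3}\le\int_0^15\sqrt5\,h\,z^{-3/4}dz\le45h.$$

By subadditivity, $\mathrm{Ent}(A\mid\mathrm{box})\le270Uh$. Also $\mathbb E|A|\le8Uh$. Hence $\mathbb E|P_A\xi|^2\le1096\,Uh\le n/4$. Lemma 1 with $s=1$ gives
$$R\ge\frac{ch}{\sqrt{nM}}\ge\frac{c\sqrt n}{U\sqrt M}.$$

**Part (b).** Take $d=n$, $m=1$ and $\delta=c_0/(L\ln(eL))$ in Eq. (8). There is only one box, and
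$$4\,\mathrm{Ent}(A)+2\,\mathbb E|A|\le8Uh_2(4\delta)+16U\delta\le n/4$$
for a small absolute constant $c_0$. Lemma 1 gives $R\ge c_s\sqrt n/(U\sqrt M\ln(eL))$.

For the other term, take $d=m=1$ and $\delta=1/(32U)$. Then $\mathbb E|P_A\xi|^2\le\mathbb E|A|\le\frac14$, so $R\ge c_s/(U\sqrt M)$.

**Part (c).** Take $d=16U$, $m=1$ and $\tau=1/\delta$. Set $q_i=1$ for all qubits, and $q_k=\min\{1,\delta^2/t_k^2\}$ for the faces. This is admissible, because $|r_k|\le1/t_k$ for the faces. The qubits contribute no entropy, so
$$4\,\mathrm{Ent}(A)+2\,\mathbb E|A|\le4d\,h_2(4\delta)+d/8+8\delta d\le d/4$$
for a small absolute constant $\delta$. Lemma 1 gives $R\ge c_s/\sqrt U$. ∎

### 4.3 Proof for Theorem 3

We show that, near a typical input, the mean output has almost no content at a high frequency $\omega$ in most coordinates. Work in the first $n$ coordinates, with the others set to zero. For a large absolute constant $C_0$, put

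$$\delta=\frac1{48L},\qquad\Lambda=C_0\ln(eUM),\qquad h^2=\frac{\delta^2}{32\Lambda},\qquad\omega=\frac\delta{2h^2}=768\,\Lambda L.$$

Let $x=x^0+y$, where $x^0$ is uniform on $[-\frac12,\frac12]^n$ and $y\sim\mathcal N(0,h^2I)$ is independent of it. The event $E=\{x\in[-1,1]^n\}$ fails with probability at most $2ne^{-\Lambda}$. Let $\mathcal D$ be the law of $x$ given $E$. Expectations without a subscript are unconditioned.

Let $f_0=\sum_j\cos(\omega x_j)$. Since $f_0/(n(1+\omega)^s)\in\mathcal B^s$ and the readout can be rescaled, it suffices to prove $R>\sqrt n/10$ for the target $f_0$. Suppose that $R\le\sqrt n/10$.

**Step 1: truncating the observable.** We have
$$\mathbb E_{\mathcal D}\langle O^2\rangle\le MR^2+(n+R)^2\le2Mn^2.$$
Let $T=200Mn^2$ and $O_T=O\,\mathbf 1\{|O|\le T\}$, and let $g_T(x)$ be the mean of $O_T$. Then
$$\mathbb E_{\mathcal D}|g-g_T|\le\mathbb E_{\mathcal D}\langle O^2\rangle/T\le1/100.$$

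**Step 2: good coordinates.** For $w_i\ne0$, let $\hat w_i=w_i/|w_i|$ and $\rho_i=|a_i(x^0)|/|w_i|$. Cube slicing gives $\Pr(\rho_i\le t)\le3t$. Call qubit $i$ *near* if $\rho_i\le\delta$, and *far* otherwise.

Let $P$ project onto the orthogonal complement of the near normals, and put $u_j=Pe_j$. Let $G=G(x^0)$ be the set of coordinates $j$ such that

$$|u_j|^2\ge\frac12,\qquad\sum_{i\ \rm far}\frac{\delta^2(\hat w_i\cdot u_j)^2}{\rho_i^2}\le1.$$

The sum $\sum_j(1-|u_j|^2)$ is at most the number of near qubits, whose mean is at most $3U\delta=n/16$. The second expression, summed over $j$, is at most $\sum_{\rm far}\delta^2/\rho_i^2$, whose mean is at most $6U\delta=n/8$. So each condition fails for at most $n/8$ coordinates on average, and $\mathbb E|G|\ge3n/4$.

**Step 3: analytic continuation.** Fix $x^0$ and $j\in G$. Put $\hat u=u_j/|u_j|$ and $r=\delta/4$, so that $r^2/(2h^2)=\Lambda$. Write $y=y'+t\hat u$, where $t\sim\mathcal N(0,h^2)$ is independent of $y'$. Except with probability $2Ue^{-\Lambda}$, we have $|\hat w_i\cdot y'|\le r$ for all $i$. Fix such a $y'$.

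Now let $t$ be complex, with $|\mathrm{Re}\,t|,|\mathrm{Im}\,t|\le r$. The near qubits do not depend on $t$. Each far qubit satisfies

$$|\mathrm{Re}\,a_i|\ge\tfrac12|w_i|\rho_i,\qquad|\mathrm{Im}\,a_i|\le r|w_i||\hat w_i\cdot\hat u|\le\tfrac12|\mathrm{Re}\,a_i|.$$

In the sector $|\mathrm{Im}\,a|\le\frac12|\mathrm{Re}\,a|$, the sigmoid is holomorphic and

$$|\sigma'(a)|=\frac1{4\big(\sinh^2(\mathrm{Re}\,a/2)+\cos^2(\mathrm{Im}\,a/2)\big)}\le\frac1{|\mathrm{Re}\,a|}.$$

For the inequality, use the cosine term when $|\mathrm{Re}\,a|\le2$ and the hyperbolic sine otherwise. It follows that $|\mathrm{Im}\,\sigma(a_i)|\le\delta|\hat w_i\cdot\hat u|/(2\rho_i)$. By the definition of $G$, $\sum_i(\mathrm{Im}\,\sigma(a_i))^2\le\frac12$. Therefore

$$\|\psi\|^2=\prod_i\cosh\big(\pi\,\mathrm{Im}\,\sigma(a_i)\big)\le e^{\pi^2/4}<12.$$

So $g_T=\psi^\top O_T\psi$ extends holomorphically to this square, with $|g_T|\le12T$.

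As a function of $t$, $e^{i\omega x_j}$ has frequency $\omega'=\omega|u_j|\ge r/h^2$. In the Gaussian integral over $t$, replace $[-r,r]$ by the other three sides of the rectangle of height $r$ above it. On those sides,
$$|e^{-t^2/(2h^2)+i\omega't}|\le e^{-\Lambda}.$$
The real tails $|t|>r$ contribute at most $2Te^{-\Lambda}$. Including the exceptional $y'$, we obtain

$$\big|\mathbb E[g_T(x)\cos(\omega x_j)\mid x^0]\big|\le CT(U+\sqrt\Lambda)e^{-\Lambda}\qquad(j\in G).\tag{9}$$

**Step 4: a test function.** Let $\Phi=\sum_{j\in G}\cos(\omega x_j)$. Given $x^0$, the coordinates of $x$ are independent. Each $\cos(\omega x_j)$ and $\cos(2\omega x_j)$ has conditional mean at most $e^{-4\Lambda}$ in modulus. For large $C_0$, it follows that $\mathbb Ef_0\Phi\ge n/3$ and $\mathbb E\Phi^2\le n$.

On the other hand,

$$\mathbb Ef_0\Phi=\mathbb E[(f_0-g)\Phi\,\mathbf 1_E]+\mathbb E[(g-g_T)\Phi\,\mathbf 1_E]+\mathbb E[g_T\Phi]+\mathbb E[(f_0-g_T)\Phi\,\mathbf 1_{E^c}].$$

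The first term is at most $R\sqrt n\le n/10$. The second is at most $n/100$, by Step 1. The third is at most $n$ times the bound in Eq. (9), and the fourth is at most $2n^2(n+T)e^{-\Lambda}$. Since $T\le200MU^2$, the last two are each at most $n/100$ for large $C_0$. The total is below $n/3$, which is a contradiction. ∎

### 4.4 Proof for Theorem 4

Symmetrization and the contraction principle [19] give
$$\mathbb E|\hat f(x)-f(x)|\le\epsilon_{\rm tr}+2\mathfrak R,$$
where $\mathfrak R$ is the expected Rademacher complexity of $\mathcal B^1\supseteq\mathcal B^s$.

Fix the inputs $x_1,\dots,x_N$ and let $\epsilon_i$ be independent signs. Grouping the frequencies dyadically bounds the empirical complexity by $\mathbb E\sup_{k\ge0}Y_k$, where

$$Y_k=2^{-k}\sup_{|\omega|_1\le2^{k+1},\,\varphi}\Big|\frac1N\sum_i\epsilon_i\cos(\omega\cdot x_i+\varphi)\Big|.$$

Expand the cosine, and apply contraction to $\sin t$ and $\cos t-1$. Since $\mathbb E\|N^{-1}\sum_i\epsilon_ix_i\|_\infty\le\sqrt{2\ln(2Q)/N}$, we get $\mathbb EY_k\le C\sqrt{\ln(2Q)/N}$ for every $k$. The Efron–Stein inequality gives $\mathrm{Var}\,Y_k\le4^{-k}/N$. Therefore

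$$\mathbb E\sup_kY_k\le\sup_k\mathbb EY_k+\sum_k\sqrt{\mathrm{Var}\,Y_k}\le C\sqrt{\ln(2Q)/N}.$$

Theorem 1 holds at every $x$, so $\mathbb E|F(x)-\hat f(x)|\le\epsilon_{\rm app}$. The triangle inequality completes the proof. ∎

## REFERENCES

[1] J. Qi, C.-H. H. Yang, P.-Y. Chen, M.-H. Hsieh. Theoretical error performance analysis for variational quantum circuit based functional regression. arXiv:2206.04804.

[2] A. R. Barron. Universal approximation bounds for superpositions of a sigmoidal function. *IEEE Trans. Inf. Theory* 39 (1993).

[3] L. Gonon, A. Jacquier. Universal approximation theorem and error bounds for quantum neural networks and quantum reservoirs. arXiv:2307.12904.

[4] L. Gonon, A. Jacquier, M. Mordarski. Quantitative universal approximation for noisy quantum neural networks. arXiv:2604.02064.

[5] T. Goto, Q. H. Tran, K. Nakajima. Universal approximation property of quantum machine learning models in quantum-enhanced feature spaces. arXiv:2009.00298.

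[6] Z. Yu et al. Non-asymptotic approximation error bounds of parameterized quantum circuits. arXiv:2310.07528.

[7] J. Qi et al. VQC-MLPNet: An unconventional hybrid quantum-classical architecture for scalable and robust quantum machine learning. arXiv:2506.10275.

[8] J. Qi et al. Quantum LEGO learning: A modular design principle for hybrid artificial intelligence. arXiv:2601.21780.

[9] F. Hu et al. Tackling sampling noise in physical systems for machine learning applications: Fundamental limits and eigentasks. *Phys. Rev. X* 13 (2023).

[10] A. Kardashin, Y. Balkybek, V. V. Palyulin, K. Antipin. Predicting properties of quantum systems by regression on a quantum computer. arXiv:2407.08847.

[11] J. Seo. Single-shot quantum neural networks with amplitude estimation. arXiv:2604.19320.

[12] R. M. Gray, T. G. Stockham. Dithered quantizers. *IEEE Trans. Inf. Theory* 39 (1993).

[13] C. H. Bennett. Logical reversibility of computation. *IBM J. Res. Dev.* 17 (1973).

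[14] R. D. Gill, B. Y. Levit. Applications of the van Trees inequality: A Bayesian Cramér–Rao bound. *Bernoulli* 1 (1995).

[15] S. L. Braunstein, C. M. Caves. Statistical distance and the geometry of quantum states. *Phys. Rev. Lett.* 72 (1994).

[16] A. Laddha, Y. T. Lee, S. Vempala. Strong self-concordance and sampling. arXiv:1911.05656.

[17] D. Russo, J. Zou. Controlling bias in adaptive data analysis using information theory. *AISTATS* (2016).

[18] A. Novikov, D. Podoprikhin, A. Osokin, D. Vetrov. Tensorizing neural networks. *NeurIPS* (2015).

[19] S. Boucheron, G. Lugosi, P. Massart. *Concentration Inequalities*. Oxford University Press (2013).

[20] K. Ball. Cube slicing in $\mathbb R^n$. *Proc. Amer. Math. Soc.* 97 (1986).

[21] A. Barenco et al. Elementary gates for quantum computation. *Phys. Rev. A* 52 (1995).
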